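\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{T}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\var}{{\rm var}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title{An iterated logarithm threshold for the rearrangement\\ of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
A Gaussian field on $[0,1]^d$ is interpolated on a simplicial grid of mesh $1/n$. Lachi\`eze-Rey and Davydov proved that the rearrangements converge almost surely inside the cube when the mean absolute covariance $\Delta_n$ of the normalized gradient is square summable. Their local hypothesis forces a scaling index $\alpha\in[0,2]$, and we show that $\Delta_n\log\log n\to0$ suffices whenever $\alpha>0$. The conditions $\Delta_n(\log\log n)^p\to0$ and $\Delta_n(\log\log n)^d\to0$ give, respectively, $L^p$ convergence of the monotone rearrangements and uniform convergence of the convex rearrangements on the closed cube. The three thresholds are optimal for every $d$ and every $\alpha\in(0,2)$.

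For fields with stationary increments and $\alpha>0$, we give a spectral condition that is necessary and sufficient for almost sure convergence.

\paragraph{Keywords} Gaussian fields, rearrangement, strong laws, concentration

\paragraph{MSC} 60G60, 60G15, 60F15

\section*{Introduction and notation}

Throughout, $K=[0,1]^d$, $\lambda$ is Lebesgue measure, $|\cdot|$ is the Euclidean norm and $(e_i)$ is the canonical basis. The norms of $L^p(K)$ and $L^p(\Omega\times K)$ are $\|\cdot\|_p$ and $\nn{\cdot}_p$, where $1\le p<\infty$. Matrices carry the operator norm. We write $\Rightarrow$ for weak convergence and $W_p$ for the Wasserstein distance of order $p$. Positive constants $c,C$ may depend on the field, the triangulation, exponents and test functions, but not on the scale.

\paragraph{Preliminary example}
Add to a Brownian motion on $[0,1]$ the series $\sum_k\epsilon_kg_k2^{-k/2}\cos(2^k\pi t)$, where the $g_k$ are independent standard normal variables and $\epsilon_k\to0$. On the grid of mesh $2^{-k}$, the $k$-th term shifts every normalized increment by $\pm2\epsilon_kg_k$. These shifts tend to zero in probability. By the Borel--Cantelli lemma, they do so almost surely if and only if
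\[
\sum_k\exp(-\varepsilon/\epsilon_k^2)<\infty\quad\text{for every }\varepsilon>0.
\]
Since $n=2^k$, the critical variance is $1/\log\log n$. This example has one opportunity for a large deviation in each octave of $n$. We shall prove that a general field of positive index has no more, although an octave contains many grids that are far from being nested.\\

The convex rearrangement of a function is the convex function whose gradient has the same distribution. Almost sure limits of rearranged polygonal approximations were found by Davydov and Vershik \cite{DV} for Brownian motion. Davydov and Thilly \cite{DT} treated a class of Gaussian processes with stationary increments by means of the concentration principle. Lachi\`eze-Rey and Davydov \cite{LD} introduced the multivariate theory. Their main result \cite[Theorem 2.3]{LD} bounds by $C\Delta_n^2$ the fourth centered moment of the empirical characteristic function of the gradient. It gives almost sure convergence when $\sum_n\Delta_n^2<\infty$.

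Related problems have been studied since. For a single Gaussian sequence, Azriel and Schwartzman \cite{AS} showed that $\Delta_n\to0$ characterizes mean square convergence of the empirical distribution. Hou \cite{H} obtained almost sure convergence when $\Delta_n=O((\log n)^{-3-\delta})$. For triangular arrays, concentration and a union bound over $n$ lead to conditions of order $o(1/\log n)$. See Marcus and Rosen \cite{MR} for $L^p$ norms of increments and Viitasaari \cite{V} for quadratic variations, following Dudley \cite{D} and Klein and Gin\'e \cite{KG}. For arbitrary partitions this order cannot be improved \cite{FV}. For sliding increments $X(\cdot+h)-X(\cdot)$, one can pass from a sparse sequence of scales to all scales by continuity in $h$, as is done in \cite{MR}. Grids have no such continuity: those of mesh $1/n$ and $1/(n+1)$ are already out of phase on most of $K$. Our main tool is a maximal estimate that overcomes this difficulty.

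Section \ref{s1} relates rearrangements to gradient distributions. Section \ref{s2} states the main theorem and the criterion for stationary increments. Section \ref{s3} applies the main theorem and shows that its thresholds are optimal. Section \ref{s4} says what remains open, and the longer proofs are in Section \ref{s5}.

\section{Monotone rearrangements and Wasserstein distances}\label{s1}

Let $z_0$ be the center of $K$ and let $\nu$ be a probability measure on $\R^d$ with finite first moment. By Brenier's theorem \cite{Br}, there is a unique convex function $\bC_\nu$ on the interior of $K$ that vanishes at $z_0$ and whose gradient $\bM_\nu$ has law $\nu$ under $\lambda$. If $\nu$ is the law of $\nabla f$, then $\bM_\nu$ is the \emph{monotone rearrangement} of $\nabla f$ and $f(z_0)+\bC_\nu$ is the \emph{convex rearrangement} of $f$. We extend $\bC_\nu$ to $K$ by continuity whenever this is possible.

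The consistency theorem \cite[Theorem 1.2]{LD} states that three properties are equivalent: $\nu_n\Rightarrow\nu$; $\bM_{\nu_n}\to\bM_\nu$ in $L^1$ on compact subsets of the interior of $K$; and $\bC_{\nu_n}\to\bC_\nu$ uniformly on such subsets. To reach the boundary, put
\[
\tau_M(\nu)=\int_M^\infty\nu(|y|>t)^{1/d}\,dt .
\]

\begin{Lm}\label{det}
Let the $\nu_n$ have finite support and let $\nu$ have moments of all orders.

{\rm(i)} $W_p(\nu_n,\nu)\to0$ if and only if $\|\bM_{\nu_n}-\bM_\nu\|_p\to0$.

{\rm(ii)} If $\nu_n\Rightarrow\nu$ and $\lim_{M\to\infty}\limsup_n\tau_M(\nu_n)=0$, then $\bC_{\nu_n}\to\bC_\nu$ uniformly on $K$.
\end{Lm}

\begin{proof}
(i) We have $W_p(\nu_n,\nu)\le\|\bM_{\nu_n}-\bM_\nu\|_p$. Conversely, convergence in $W_p$ gives $\|\bM_{\nu_n}\|_p\to\|\bM_\nu\|_p$ and, by consistency, convergence in measure. Together these imply convergence in $L^p$.

(ii) The function $\psi=\bC_{\nu_n}$ is Lipschitz. On a cube $Q\subset K$ of side $r$, the value $\psi(x)$ differs from the mean of $\psi$ by at most $C\int_Q|x-y|^{1-d}|\nabla\psi(y)|dy$ \cite[Lemma 7.16]{GT}. Since $\int_A|x-y|^{1-d}dy\le C\lambda(A)^{1/d}$, the oscillation of $\psi$ on $Q$ is at most
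\[
C\int_0^\infty\lambda(Q\cap\{|\nabla\psi|>t\})^{1/d}dt\le C(rM+\tau_M(\nu_n)).
\]
The sequence is therefore equicontinuous, and it converges in the interior.
\end{proof}

\section{Asymptotic rearrangement of Gaussian fields}\label{s2}

\subsection{Simplicial approximations}

Let $\mathcal T$ be a finite family of simplices whose translates by a lattice $\Gamma$ tile $\R^d$, and let $R\ge1$ bound their diameters. The \emph{cells of order $n$} are the sets $(\gamma+T)/n$, with $\gamma\in\Gamma$ and $T\in\mathcal T$. On a cell contained in $K$, with vertices $x_0,\dots,x_d$, the affine interpolation of a function $f$ has gradient
\[
D_nf=nA_T\big(f(x_i)-f(x_0)\big)_{1\le i\le d},
\]
where the invertible matrix $A_T$ depends only on $T$. We put $D_nf=0$ on the rest of $K$. That set has measure $O(1/n)$, so the convention does not affect weak convergence. It is negligible when $\Gamma=\mathbb Z^d$ and $\mathcal T$ triangulates $K$.

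Let $X$ be a centered Gaussian field on $K$ and $\rho(z,\zeta)^2=\E(X(z)-X(\zeta))^2$. Given $b_n>0$, put
\[
a_n=b_n/n,\qquad Y_n=b_n^{-1}D_nX,\qquad \mu_n=\lambda Y_n^{-1}.
\]
We work under the local hypothesis of \cite[Theorem 2.2]{LD}: for each $u\in\R^d$,
\begin{equation}\label{H}
a_n^{-2}\rho(z,z+u/n)^2\to V_z(u)\tag{H}
\end{equation}
uniformly in the $z$ for which it makes sense, with $V_z(u)$ continuous in $z$. It implies $\sup_{n,z}\E|Y_n(z)|^2<\infty$. Let $u_1,\dots,u_d$ be the edges of $T$ issued from its first vertex, and let $\Lambda_{z,T}$ have entries $\frac12(V_z(u_i)+V_z(u_j)-V_z(u_i-u_j))$. Riemann sums give, as in \cite{LD},
\begin{equation}\label{mean}
\E\mu_n\Rightarrow\mu:=\sum_{T\in\mathcal T}\kappa_T\int_K\mathcal N(0,A_T\Lambda_{z,T}A_T^\top)\,dz,
\qquad \kappa_T=\frac{\lambda(T)}{\sum_{T'}\lambda(T')}.
\end{equation}

To exclude degenerate cases, we assume from now on that $\rho$ is continuous, $V\not\equiv0$ and $b_n\to\infty$. The field then has a scaling index.

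\begin{Lm}\label{scal}
There is $\alpha\in[0,2]$ such that $(a_n)$ is regularly varying with index $-\alpha/2$ and $V_z(tu)=|t|^\alpha V_z(u)$ for $t\ne0$. If $\alpha>0$, then \eqref{H} is uniform for bounded $u$, and
\begin{align}
cN/n\le a_n/a_N&\le C(N/n)^{\alpha/4}&&(N\le n),\label{potter}\\
\rho(z,\zeta)&\le Ca_n(n|z-\zeta|)^{\alpha/4}&&(|z-\zeta|\le1/n).\label{holder}
\end{align}
\end{Lm}

The proof is in Section \ref{pscal}. When $\alpha>0$ we use a continuous version of $X$.

\subsection{General results}

Define
\[
\Delta_n=\iint_{K^2}\|\cov(Y_n(z),Y_n(\zeta))\|\,dz\,d\zeta,
\qquad s_{n,p}=\sup_g\|\E[gY_n]\|_p,
\]
where $g$ runs over the centered variables that are jointly Gaussian with $X$ and have variance at most $1$. Up to constants and boundary cells, $\Delta_n$ is the sum in \cite[Theorem 2.3]{LD}. The number $s_{n,p}^2$ is the weak variance of $Y_n$ in $L^p$; compare \cite[Lemma 2.1]{MR}. We have
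\begin{equation}\label{comp}
s_{n,1}^2\le\Delta_n\le Cs_{n,1},\qquad s_{n,1}\le s_{n,p}\le Cs_{n,1}^{1/p}.
\end{equation}
Indeed, $s_{n,1}^2=\sup_{|f|\le1}\var\int\langle f,Y_n\rangle\le\Delta_n$. Taking for $g$ the normalized coordinates of $Y_n(z)$ gives $\Delta_n\le Cs_{n,1}$. The remaining bounds follow from H\"older's inequality and $|\E[gY_n(z)]|\le C$.

Let $J$ be finite and let $\|\cdot\|$ be a norm on step functions. Let $F$ be a real function of $(Y_n)_{n\in J}$ that is $1$-Lipschitz for $\max_{n\in J}\|\cdot\|$, and put $s=\max_{n\in J}\sup_g\|\E[gY_n]\|$. Expanding the $Y_n$ in a finite orthonormal Gaussian family makes $F$ an $s$-Lipschitz function of a standard Gaussian vector. Gaussian concentration \cite[Theorem 5.6]{BLM} gives
\begin{equation}\label{conc}
\PP(|F-\E F|>t)\le2\exp(-t^2/2s^2).
\end{equation}
In particular, the characteristic function $\varphi_n$ of $\mu_n$ satisfies $\E|\varphi_n(h)-\E\varphi_n(h)|^q\le C|h|^q\Delta_n^{q/2}$ for all $q\ge1$. The case $q=4$ is the bound of \cite{LD}.

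\begin{T}\label{prob}
We have $\mu_n\Rightarrow\mu$ in probability if and only if $\Delta_n\to0$. This always holds when $\alpha<2$.
\end{T}

\begin{proof}
Sufficiency follows from \eqref{mean}, \eqref{comp} and \eqref{conc}. For necessity, let $\phi(y)=e^{-|y|^2/2}$. Let $U,U'$ be jointly centered Gaussian vectors with bounded covariance matrices $\Lambda,\Lambda'$, and put $Q=(I+\Lambda)^{-1/2}\cov(U,U')(I+\Lambda')^{-1/2}$. Then
\[
\cov(\phi(U),\phi(U'))=\frac{\det(I-QQ^\top)^{-1/2}-1}{\sqrt{\det(I+\Lambda)\det(I+\Lambda')}}\ge c\|\cov(U,U')\|^2 .
\]
Hence the bounded variable $\int\phi\,d\mu_n$ has variance at least $c\Delta_n^2$.

Now let $\alpha<2$, and expand each edge of $\mathcal T$ in a basis of $\Gamma$. This bounds $s_{n,1}$ by $C/n$ plus finitely many terms
\[
C\sup_g n^{-d}\sum_x|\E[g\eta(x)]|,\qquad \eta(x)=a_n^{-1}\big(X(x+t\gamma/n)-X(x)\big).
\]
Here $\gamma$ is a basis vector, $t$ is a fixed real number, and $x$ runs over the points of a translate of $\Gamma/n$ at which $\eta$ is defined. Apart from $O(Ln^{d-1})$ of them, these points split into runs $x_l=x+l\gamma/n$, $0\le l<L$. On a run,
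\[
\Big(\sum_l|\E[g\eta(x_l)]|\Big)^2\le\sum_{l,l'}|\cov(\eta(x_l),\eta(x_{l'}))|.
\]
Put $m=l-l'$ and $|0|^0=0$. By \eqref{H} and Lemma \ref{scal}, the covariance equals
\[
\tfrac12V_x(\gamma)\big(|m+t|^\alpha+|m-t|^\alpha-2|m|^\alpha\big)=O\big((1+|m|)^{\alpha-2}\big)
\]
up to an error bounded by some $r_n(L)$, where $r_n(L)\to0$ for fixed $L$. Thus
\begin{equation}\label{local}
s_{n,1}\le C\big(L/n+L^{-c}+r_n(L)^{1/2}\big).
\end{equation}
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Almost sure rearrangement}

Define blocks of indices $I_k$ and a gauge $\ell_n$ by
\[
\begin{array}{lll}
I_k=\{n:2^k\le b_n<2^{k+1}\},&\ell_n=\log\log b_n,&\text{if }\alpha>0,\\[2pt]
I_k=\{k\},&\ell_n=\log n,&\text{if }\alpha=0 .
\end{array}
\]
Only large $k$ matter, and $I_k$ is then finite and nonempty. If $0<\alpha<2$, then $\ell_n\sim\log\log n$. If $\alpha=2$, then $\ell_n\le\log\log n$ for large $n$, and $\ell_n$ may be much smaller. Put $\sigma_{k,p}=\max_{n\in I_k}s_{n,p}$. We consider the following condition, which has the form of Prokhorov's criterion for the strong law:
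\begin{equation}\label{S}
\sum_k\exp(-\varepsilon/\sigma_{k,p}^2)<\infty\quad\text{for every }\varepsilon>0.\tag{$S_p$}
\end{equation}
Here is the main theorem.

\begin{T}\label{main}
Let $1\le p<\infty$.

{\rm(i)} Condition \eqref{S} holds if and only if
\[
\sum_k\PP\Big(\max_{n\in I_k}W_p(\mu_n,\mu)>\varepsilon\Big)<\infty\quad\text{for every }\varepsilon>0.
\]
In that case $\|\bM_{\mu_n}-\bM_\mu\|_p\to0$ almost surely.

{\rm(ii)} If $\Delta_n\ell_n^{\,p}\to0$, then \eqref{S} holds. In particular, $\Delta_n\ell_n\to0$ implies $\mu_n\Rightarrow\mu$ almost surely.

{\rm(iii)} If $\Delta_n\ell_n^{\,d}\to0$, then almost surely $\bC_{\mu_n}\to\bC_\mu$ uniformly on $K$.
\end{T}

The proof is in Section \ref{pmain}. With the choice $I_k=\{k\}$ and $\ell_n=\log n$, it uses \eqref{H} alone. So the convergence result of \cite{LD} is also improved in the degenerate cases excluded above. The passage to $\log\log b_n$ rests on the following maximal estimate, proved in Section \ref{pmax}. It requires no rate for $\Delta_n$.

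\begin{Lm}\label{max}
If $\Delta_n\to0$, then for every $p$,
\[
\sup_k\,\nn{\max_{n\in I_k}|Y_n|}_p<\infty\qquad\text{and}\qquad\E\max_{n\in I_k}W_p(\mu_n,\mu)\to0 .
\]
\end{Lm}

Our converse statements use the next lemma, proved in Section \ref{plow}. Put $\Phi_p(y)=(1+|y|^2)^{p/2}$ for $p\ge1$, and $\Phi_0(y)=-e^{-|y|^2/2}$. The map $\nu\mapsto(\int\Phi_p\,d\nu)^{1/p}$ is $1$-Lipschitz for $W_p$, and $\nu\mapsto\int\Phi_0\,d\nu$ is weakly continuous.

\begin{Lm}\label{low}
Assume $\Delta_n\to0$ and let $n_k\to\infty$. Let $g_k$ be standard normal variables, jointly Gaussian with $X$. Put $h_k=\E[g_kY_{n_k}]$ and suppose $t_k=\|h_k\|_p>0$. Take $\Phi=\Phi_p$; if $p=1$ and $\|h_k\|_2\le Ct_k$, one may take $\Phi=\Phi_0$ instead. For every $\varepsilon>0$ there is $\delta>0$ such that the events
\[
B_k=\Big\{\int\Phi\,d\mu_{n_k}>\int\Phi\,d\mu+\delta\Big\}
\]
satisfy $\PP(B_k)\ge\frac12\exp(-\varepsilon/t_k^2)$ for large $k$. If the $g_k$ are independent and $\sum_k\exp(-\varepsilon/t_k^2)=\infty$, then almost surely infinitely many $B_k$ occur.
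\end{Lm}

We also record a consequence of the Kochen--Stone inequality \cite{KS}.
\begin{quote}
(KS) If the events $A_k$ are independent, $\sum_k\PP(A_k)=\infty$ and $\PP(B_k\mid A_k)\to1$, then almost surely infinitely many $B_k$ occur.
\end{quote}
Indeed, the events $E_k=A_k\cap B_k$ satisfy $\PP(E_k)\sim\PP(A_k)$ and $\PP(E_k\cap E_l)\le\PP(A_k)\PP(A_l)$ for $k\ne l$. Hence the Kochen--Stone lower bound $\limsup_m(\sum_{k\le m}\PP(E_k))^2/\sum_{k,l\le m}\PP(E_k\cap E_l)$ for $\PP(\limsup E_k)$ equals $1$.

\subsection{Fields with stationary increments}

Suppose that $X$ is the restriction of a field on $\R^d$ with stationary increments. Let $\Gamma^*=\{\xi:\langle\xi,\Gamma\rangle\subset2\pi\mathbb Z\}$. For each edge $u$ of $\mathcal T$, the family
\[
a_n^{-1}\big(X((\gamma+u)/n)-X(\gamma/n)\big),\qquad\gamma\in\Gamma,
\]
is stationary, and it has a spectral measure $m_{n,u}$ on the torus $\R^d/\Gamma^*$. Let $w_n$ be the supremum of the masses that these measures give to balls of radius $1/n$.

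\begin{T}\label{stat}
Let $X$ have stationary increments and $0<\alpha\le2$. Then $\mu_n\Rightarrow\mu$ almost surely if and only if
\begin{equation}\label{spec}
\sum_k\exp\Big(-\frac{\varepsilon}{\max_{n\in I_k}w_n}\Big)<\infty\quad\text{for every }\varepsilon>0 .
\end{equation}
For each $p$, we have $\|\bM_{\mu_n}-\bM_\mu\|_p\to0$ almost surely if and only if \eqref{S} holds. For $1\le p\le2$, \eqref{S} is equivalent to \eqref{spec}.
\end{T}

The proof is in Section \ref{pstat}. When $d=1$, convergence of derivatives in $L^1$ implies uniform convergence. So \eqref{spec} then also characterizes almost sure uniform convergence to the Lorenz curve on $[0,1]$.

\section{Examples}\label{s3}

\subsection{Fractional Brownian field and Brownian sheet}

Any logarithmic rate in \eqref{H} removes the need for off-diagonal estimates.

\begin{T}\label{rate}
Let $0<\alpha<2$. Suppose that for some $A,\theta>0$, all $n\ge2$ and all admissible $z,u,v$,
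\[
\big|a_n^{-2}\rho(z+u/n,z+v/n)^2-V_z(u-v)\big|\le C(1+|u|+|v|)^A(\log n)^{-\theta}.
\]
Then $\Delta_n=O((\log n)^{-c})$. Almost surely, $\bM_{\mu_n}\to\bM_\mu$ in every $L^p(K)$ and $\bC_{\mu_n}\to\bC_\mu$ uniformly on $K$.
\end{T}

\begin{proof}
In \eqref{local} we have $r_n(L)\le CL^A(\log n)^{-\theta}$. Take $L=\lceil(\log n)^{\theta/2A}\rceil$, then apply \eqref{comp} and Theorem \ref{main}.
\end{proof}

For the fractional Brownian field, $\rho(z,\zeta)^2=|z-\zeta|^\alpha$ and $a_n=n^{-\alpha/2}$, so the error vanishes. For the Brownian sheet, $a_n=n^{-1/2}$ and $V_z(u)=\sum_i|u_i|\prod_{j\ne i}z_j$, and the error is $O((|u|+|v|)^2/n)$ by Taylor's formula. The two limits computed in \cite{LD} therefore hold up to the boundary.

\subsection{Perturbed fractional fields}

In Theorem \ref{main}, a bounded product cannot replace one that tends to zero.

\begin{T}\label{sharp}
Fix $d$, $\mathcal T$, $\alpha\in(0,2)$ and $p\ge1$. Each of the following occurs for some field satisfying \eqref{H} with $a_n=n^{-\alpha/2}$ and $V_z(u)=|u|^\alpha$.

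{\rm(a)} $\Delta_n=O(1/\log\log n)$, and almost surely $\mu_n\not\Rightarrow\mu$.

{\rm(b)} $\Delta_n=O((\log\log n)^{-p})$, and almost surely $\|\bM_{\mu_n}-\bM_\mu\|_p\not\to0$.

{\rm(c)} $\Delta_n=O((\log\log n)^{-d})$, and almost surely $\bC_{\mu_n}$ does not converge uniformly on $K$.
\end{T}

\begin{proof}
Let $N_k=2^{k^2}$, where $k$ is large, and let $\epsilon_0>0$ be small. In case (a), put $\epsilon_k=\epsilon_0(\log k)^{-1/2}$, $L_k=1$ and $p=1$. In cases (b) and (c), put $\epsilon_k=\epsilon_0$ and $L_k=(\log k)^{p/2d}$, with $p=d$ in case (c). In all cases
\begin{equation}\label{par}
\epsilon_k^2L_k^{-\alpha}\to0,\qquad\epsilon_k^2L_k^{-2d}=\epsilon_0^2(\log k)^{-p}.
\end{equation}

\textbf{Bumps.} Let $\Psi$ be smooth, supported in $B(0,2R)$ and equal to $x_1+\dots+x_d$ on $B(0,R)$. Pack $[1/4,3/4]^d$ with a maximal grid of cubes of side $20RL_k/N_k$. For each cube, choose a point $x$ in the concentric cube of half the side. Put
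\[
\psi_{k,x}=\epsilon_kN_k^{-\alpha/2}\Psi(N_k(\cdot-x)),\qquad f_k=\sum_x\psi_{k,x}.
\]
For fixed $k$, the supports are at mutual distance at least $L_k/N_k$.

We can choose the points so that, for all $\sqrt{N_k}\le n\le N_k$, the supports contain at most $Cn^dL_k^{-d}$ vertices of order $n$. To see this, choose them independently and uniformly. The number of such vertices is then a sum of independent, uniformly bounded variables, with mean $O(n^dL_k^{-d})$. By Chernoff's bound it exceeds $Cn^dL_k^{-d}$ with probability at most $\exp(-cn^dL_k^{-d})$. The sum of these probabilities over $n$ is less than $1$. We fix such a choice.

\textbf{The field.} Let $B$ be the fractional Brownian field, let $\beta=(d+\alpha)/2$, and put $\|f\|_{(r)}^2=\int|\hat f(\xi)|^2|\xi|^{2r}d\xi$. The spectral density of $B$ is $c|\xi|^{-2\beta}$. For $f\in C_c^\infty$ with $f(0)=0$, Fourier inversion and the Cauchy--Schwarz inequality give
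\begin{equation}\label{rkhs}
\Big|\sum_it_if(z_i)\Big|^2\le C\|f\|_{(\beta)}^2\,\var\sum_it_iB(z_i).
\end{equation}
Let $u_k=\sum_xc_{k,x}\psi_{k,x}$. Then $\|u_k\|_{(r)}\le C\epsilon_0N_k^{r-\beta}|c_k|$. This follows from disjointness of the supports for integer $r\ge0$, and by H\"older's inequality for other $r$. For $k\le l$,
\[
|\langle u_k,u_l\rangle_{(\beta)}|\le\|u_k\|_{(2\beta)}\|u_l\|_{(0)}\le C\epsilon_0^2(N_k/N_l)^\beta|c_k||c_l|.
\]
Thus $\|\sum_ku_k\|_{(\beta)}^2\le C\epsilon_0^2\sum_{k,x}c_{k,x}^2$. By \eqref{rkhs} and duality, if $\epsilon_0$ is small, the kernel $\E B(z)B(\zeta)-\sum_{k,x}\psi_{k,x}(z)\psi_{k,x}(\zeta)$ is the covariance of a centered Gaussian field $B'$. Define
\[
X=B'+\sum_kg_kf_k,
\]
where the $g_k$ are independent standard normal variables, independent of $B'$.

The covariances of $X$ and $B$ differ by $\sum_k\sum_{x\ne x'}\psi_{k,x}(z)\psi_{k,x'}(\zeta)$. The $k$-th term contributes to $\rho(z,\zeta)^2$ only if $|z-\zeta|\ge L_k/N_k$, and then by $O(\epsilon_k^2L_k^{-\alpha}(L_k/N_k)^\alpha)$. By \eqref{par}, $\rho(z,\zeta)^2\sim|z-\zeta|^\alpha$ uniformly as $|z-\zeta|\to0$. This proves \eqref{H}.

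\textbf{The bound on $\Delta_n$.} Let $S_{k,n}=b_n^{-1}\sum_x|D_n\psi_{k,x}|$. We have
\[
S_{k,n}\le C\epsilon_k\min\big\{(n/N_k)^{\alpha/2},(N_k/n)^{1-\alpha/2}\big\}.
\]
If $n\ge\sqrt{N_k}$, the support of $S_{k,n}$ has measure at most $CL_k^{-d}$. Otherwise $(n/N_k)^{\alpha/4}\le CL_k^{-d}$. In both cases $\|S_{k,n}\|_1\le C\epsilon_kL_k^{-d}\min(n/N_k,N_k/n)^c$. By \eqref{par} and Theorem \ref{rate},
\[
\Delta_n\le\Delta_n(B)+\sum_k\|S_{k,n}\|_1^2=O((\log\log n)^{-p}).
\]
Here the terms with $N_k\le\sqrt n$ contribute $O(n^{-c})$, and the others have $\log k\ge c\log\log n$.

\textbf{Divergence.} The function $h_k=\E[g_kY_{N_k}]=b_{N_k}^{-1}D_{N_k}f_k$ is bounded by $C\epsilon_k$. It equals $\epsilon_k(1,\dots,1)$ on a set $E_k$ of measure at least $cL_k^{-d}$. Hence $\|h_k\|_p^2\ge c/\log k$, and in case (a) also $\|h_k\|_2\le C\|h_k\|_1$. Lemma \ref{low} with a small $\varepsilon$ proves (a) and (b).

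In case (c), $L_k=\sqrt{\log k}$, so the probabilities of $A_k=\{g_k\ge L_k\}$ have a divergent sum. The field $Y_{N_k}-g_kh_k$ is independent of $g_k$ and has bounded variances. By Markov's inequality, with probability tending to $1$ its norm is at most $\epsilon_0L_k/2$ on half of $E_k$. By (KS), almost surely for infinitely many $k$,
\[
\mu_{N_k}\big(\min_iy_i\ge\epsilon_0L_k/2\big)\ge cL_k^{-d}.
\]
For such $k$, the set where all partial derivatives of $\psi=\bC_{\mu_{N_k}}$ are at least $\epsilon_0L_k/2$ is not contained in $[1-c'/L_k,1]^d$, if $c'$ is small. It thus contains a point $z$ with $z+c'e_i/L_k\in K$ for some $i$. Convexity gives $\psi(z+c'e_i/L_k)-\psi(z)\ge c'\epsilon_0/2$. The sequence $(\bC_{\mu_n})$ is not equicontinuous, so it does not converge uniformly.
\end{proof}

\subsection{A process of index zero}

\begin{T}\label{zero}
For $d=1$ and the grids $\{j/n\}$, there is a process with $\alpha=0$ and $\Delta_n=O(1/\log n)$ such that almost surely $\mu_n\not\Rightarrow\mu$.
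\end{T}

\begin{proof}
The function $v(t)=(3-\log t)^{-2}$ is increasing and concave on $(0,1]$. By P\'olya's criterion it is the variogram on $[0,1]$ of a stationary Gaussian process $Z$. Put $a_n^2=v(1/n)$. Disjoint increments of $Z$ have nonpositive correlations, and their sum has nonnegative variance. Hence $\Delta_n(Z)\le2/n$.

For each odd prime $m$, let $f_m$ be the sum of the tent functions of height $a_m(\log m)^{-1/2}$ and half-width $m^{-3}$ centered at the points $j/m$, with $j$ odd and $0<j<m$. If $m<m'$ and the supports of $f_m$ and $f_{m'}$ meet, then $1/(mm')\le2m^{-3}$, that is, $m'\ge m^2/2$. It follows that $\sum_{m>M}f_m(z)^2\le C(\log M)^{-3}$. Use this with $M=t^{-1/8}$, and the Lipschitz bound $m^3$ for $m\le M$. For small $t$ we get
\[
\sum_m|f_m(z+t)-f_m(z)|^2\le t^{9/8}+C|\log t|^{-3}\le Cv(t)/|\log t|.
\]
Let $X=Z+\sum_mg_mf_m$, with independent standard normal $g_m$ independent of $Z$. Then \eqref{H} holds with $V_z(u)=1$ for $u\ne0$, and $\Delta_n=O(1/\log n)$. The function $|\E[g_mY_m]|$ equals $(\log m)^{-1/2}$ on $[0,1-1/m]$ and vanishes elsewhere. Since $\sum1/m$ diverges over the primes, Lemma \ref{low} applies with $\Phi_0$.
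\end{proof}

\section{Discussion}\label{s4}

The results also concern quadratic variations. When $d=1$, $\|Y_n\|_2^2$ is the normalized quadratic variation on $\{j/n\}$, and $s_{n,2}^2$ is the spectral norm that \cite[Theorem 2.2]{V} requires to be $o(1/\log n)$. Under \eqref{H} with $\alpha>0$, Theorem \ref{main} relaxes this to $o(1/\log\log n)$. For stationary increments and $0<\alpha<2$, the proof of Theorem \ref{stat} with $\Phi_2$ shows that \eqref{spec} is also necessary for its almost sure convergence.

Without stationarity, \eqref{S} characterizes summability over blocks, but it is not necessary for almost sure convergence. Take the $f_k$ of case (a) above, put $f=\sum_kf_k$, and let $X=B+gf$ with a single independent standard normal $g$. Since $|f(z)-f(\zeta)|=o(|z-\zeta|^{\alpha/2})$, we have $W_1(\mu_n,\mu)\to0$ almost surely. Yet $s_{N_k,1}^2\ge c/\log k$, so $(S_1)$ fails. We do not have a necessary and sufficient condition for almost sure convergence for arbitrary nonstationary fields. Nor do we have one for $\alpha=0$, or for uniform convergence when $d\ge2$.

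\section{Proofs}\label{s5}

\subsection{Proof of Lemma \ref{scal}}\label{pscal}

The argument is the category argument behind Kendall's theorem \cite[Section 1.9]{BGT}. By \eqref{H} and the triangle inequality, $\sqrt{V_z}$ is even and subadditive. Fix an interior point $z$ and a vector $u$ with $V_z(u)>0$. Put $f(t)=\rho(z,z+tu)$ and $g(t)=\sqrt{V_z(tu)}$, so that $f(t/n)/a_n\to g(t)$.

The zeros of $g$ form a subgroup of $\R$ that does not contain $1$. This set is disjoint from its translate by $1$, so it is not residual in $(0,\infty)$. On the other hand, by Baire's theorem, a pointwise convergent sequence of continuous functions converges continuously at each point of a residual set. So there is $t_0>0$ such that $f(t/n)/a_n\to g(t_0)>0$ as $(t,n)\to(t_0,\infty)$.

Taking $n=\lfloor t_0/x\rfloor$, we see that $f(x')\sim f(x)$ whenever $x'\sim x\downarrow0$. Taking next $n=\lfloor1/x\rfloor$, we get $f(tx)/f(x)\to g(t)/g(1)$ for all $t>0$. This limit is finite, measurable and multiplicative, so it equals $t^{\alpha/2}$ for some $\alpha$. Then $a_n\sim f(1/n)/g(1)$ is regularly varying with index $-\alpha/2$, which shows that $\alpha$ does not depend on $(z,u)$. We have $\alpha\ge0$ because $f$ is bounded, and $\alpha\le2$ because $g(2)\le2g(1)$. Homogeneity is trivial on lines where $V_z$ vanishes, and it extends to $z\in\partial K$ by continuity.

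Let $\alpha>0$ and $\omega(t)=\sum_i\sup_z\rho(z,z+te_i)$. This function is continuous and subadditive, and $\omega(t/n)/a_n\to ct^{\alpha/2}$ with $c>0$. By the same argument, $\omega$ is regularly varying at $0$ with index $\alpha/2$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give the upper bound in \eqref{potter}. They also give \eqref{holder}, since $\rho(z,\zeta)\le\sum_i\omega(|z_i-\zeta_i|)$. The lower bound in \eqref{potter} follows from $\omega(1/N)\le q\,\omega(1/(qN))$ with $q=\lceil n/N\rceil$. Finally, \eqref{holder} makes the functions $u\mapsto\rho(z,z+u/n)/a_n$ equicontinuous, which gives uniformity in $u$.\qed

\subsection{Proof of Lemma \ref{max}}\label{pmax}

Fix $\phi\in C_c^\infty(\R^d)$. Put $G_n=\phi(Y_n)-\E\phi(Y_n)$ on $K$ and $G_n=0$ elsewhere. It suffices to prove the moment bound and
\begin{equation}\label{goal}
\E\max_{n\in I_k}\Big|\int G_n\Big|\to0 .
\end{equation}
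Indeed, let $n(k)$ be a random index maximizing $W_p(\mu_n,\mu)$ on $I_k$. By \eqref{goal} and \eqref{mean}, $\mu_{n(k)}\Rightarrow\mu$ in probability. The moment bound gives $\E\int|y|^{2p}d\mu_{n(k)}\le C$. Weak convergence with bounded moments of order $2p$ implies convergence in $W_p$. Hence $W_p(\mu_{n(k)},\mu)\to0$ in probability, and in mean by uniform integrability.

For singleton blocks the moment bound is clear and \eqref{goal} follows from \eqref{conc}. So let $\alpha>0$. For $0<\delta\le1$, put
\[
O_N(z,\delta)=a_N^{-1}\sup\big\{|X(x)-X(x')|:\ x,x'\in K\cap B(z,R/N),\ |x-x'|\le2R\delta/N\big\},
\]
where the ball is closed. After rescaling, \eqref{holder} and Kolmogorov's criterion give, for all $q\ge1$ and uniformly in $N$ and $z$,
\begin{equation}\label{osc}
(\E O_N(z,\delta)^q)^{1/q}\le C\delta^{\alpha/8}.
\end{equation}

\medskip
\noindent\textbf{The case $0<\alpha<2$.} Here $b_n$ is regularly varying with positive index, so $\max I_k\le C\min I_k$. We may therefore replace $I_k$ by $[N,2N]$ with $N\to\infty$. On this range $|Y_n(z)|\le CO_N(z,1)$, which proves the moment bound.

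We first show that $U_n=\sup_\xi|\int G_n(z)e^{i\langle\xi,z\rangle}dz|$ is small. The standard autocorrelation bound, familiar from uniform Wiener--Wintner theorems, is $U_n^2\le\int|\int G_n(z)G_n(z+t)dz|\,dt$. It gives
\[
U_n^4\le2^d\iiint G_n(z)G_n(z+t)G_n(\zeta)G_n(\zeta+t)\,dz\,d\zeta\,dt .
\]
For jointly Gaussian vectors $U,U'$, the Gaussian covariance identity yields
\[
|\cov(f(U),\tilde f(U'))|\le\|\nabla f\|_\infty\|\nabla\tilde f\|_\infty\|\cov(U,U')\|.
\]
Apply this to the first factor above and the product of the three others. After integration,
\begin{equation}\label{fourier}
\E U_n^4\le C\Delta_n\to0 .
\end{equation}

We now reconstruct $G_n(z)$ from those $G_{n+j}(z)$ whose grid is in phase at $z$ with the grid of order $n$. Fix $\delta\in(0,1)$. Choose a $\Gamma$-periodic trigonometric polynomial $P\ge0$, of mean $1$, such that $P(x)\le\delta$ when ${\rm dist}(x,\Gamma)>\delta$. A normalized high power of $\prod_i(1+\cos\langle\gamma_i^*,x\rangle)$ will do, where $(\gamma_i^*)$ is a basis of $\Gamma^*$. Put
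\[
M=\lfloor\delta N\rfloor,\qquad\bar P(z)=\frac1M\sum_{j=1}^MP(jz).
\]
The averages of each nonconstant character tend to $0$ for almost every $z$. Thus $\|\bar P-1\|_1\to0$ as $N\to\infty$. For $N\le n\le2N$, write
\begin{equation}\label{split}
\begin{split}
\int G_n={}&\int(1-\bar P)G_n+\frac1M\sum_{j=1}^M\int P(jz)G_{n+j}(z)\,dz\\
&+\frac1M\sum_{j=1}^M\int P(jz)(G_n-G_{n+j})(z)\,dz .
\end{split}
\end{equation}
The first term is at most $C\|\bar P-1\|_1$ in absolute value. The second is at most $C_PM^{-1}\sum_{m=N}^{3N}U_m$, where $C_P$ is the sum of the moduli of the coefficients of $P$. These bounds do not depend on $n$, and their expectations tend to $0$ by \eqref{fourier}.

Consider the third term. The pairs $(j,z)$ with ${\rm dist}(jz,\Gamma)>\delta$ contribute at most $C\delta$. Let $E_n$ be the set of $z\in K$ such that $z$ is within $R/N$ of $\partial K$, or $nz$ is within $\delta$ of the boundary of a tile. It contributes at most
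\[
C\int_{E_n}\bar P\le C(\delta+1/N+\|\bar P-1\|_1).
\]
For a remaining pair, $jz=\gamma+w$ with $\gamma\in\Gamma$ and $|w|\le\delta$. If $nz$ lies in the tile $S$, with vertices $v_i$, then $(n+j)z$ lies in $\gamma+S$. So the cells of orders $n$ and $n+j$ containing $z$ have the same matrix $A_T$. Their vertices are
\[
z+\frac{v_i-nz}{n}\qquad\text{and}\qquad z+\frac{v_i-nz-w}{n+j}.
\]
These points lie in $B(z,R/N)\subset K$ and differ by at most $2R\delta/N$. Regular variation also gives $|a_N/a_n-a_N/a_{n+j}|\le C\delta$ for large $N$. Hence
\[
|Y_n(z)-Y_{n+j}(z)|\le Z(z):=C\big(O_N(z,\delta)+\delta O_N(z,1)\big).
\]
The remaining pairs thus contribute at most $C\int_K\bar P\,(Z+\E Z)$, which again does not depend on $n$. By \eqref{osc} and \eqref{split},
\[
\limsup_N\E\max_{N\le n\le2N}\Big|\int G_n\Big|\le C\delta^{\alpha/8}.
\]
Letting $\delta\to0$ proves \eqref{goal}.

\medskip
\noindent\textbf{The case $\alpha=2$.} Now $b_n$ is slowly varying and a block spans many octaves. Fix $\delta\in(0,1]$ and $q>d+1$. Split $I_k$ into $O(1/\delta)$ nonempty sets $J$, on each of which $b\le b_n\le(1+\delta)b$ for some $b=b(J)$. By slow variation we can choose powers of two $m,m'$ such that, as $k\to\infty$,
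\[
m\to\infty,\quad m=o(\min J),\quad\max J=o(m'),\quad b_m\sim b_{\min J},\quad b_{m'}\sim b_{\max J}.
\]
Let $\Pi$ and $\Pi'$ be the multilinear interpolations of $X$ on the cubic grids of mesh $1/m$ and $1/m'$. We claim that
\begin{equation}\label{two}
\nn{\max_{n\in J}|D_nX-\nabla\Pi|}_q\le(C\delta^c+o(1))\,b .
\end{equation}
We treat separately the three parts of $X=(\Pi'-\Pi)+\Pi+(X-\Pi')$.

Since $V_z(u)=4V_z(u/2)$, the parallelogram law shows that $X(x)+X(y)-2X(\frac{x+y}2)$ is $o(a_m)$ in $L^2(\Omega)$, uniformly for $|x-y|\le C/m$. Apply this to the two diagonals of a parallelogram. On each cube $Q$ of mesh $1/m$, the quotients $m(X(x+e_i/m)-X(x))$ across $Q$ then agree up to $o(b_m)$. Both $\partial_i\Pi$ on $Q$ and the mean of $\partial_i\Pi'$ over $Q$ are convex combinations of these quotients. So $\nabla\Pi$ is within $o(b)$, for $\nn{\cdot}_2$, of the orthogonal projection of $\nabla\Pi'$ onto the fields constant on each $Q$. Moreover $\nn{\nabla\Pi}_2^2\sim\kappa b_m^2$, where $\kappa=\sum_i\int_KV_z(e_i)dz$, and likewise for $\Pi'$. By Pythagoras,
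\[
\nn{\nabla(\Pi'-\Pi)}_2^2=\kappa(b_{m'}^2-b_m^2)+o(b^2)\le(C\delta+o(1))b^2 .
\]
Since $\nn{\nabla(\Pi'-\Pi)}_{2q}\le Cb$, H\"older's inequality gives $\nn{\nabla(\Pi'-\Pi)}_q\le(C\delta^c+o(1))b$. For Lipschitz $f$, Morrey's inequality on each cell bounds $\sup_n|D_nf|^{d+1}$ by a multiple of the Hardy--Littlewood maximal function of $|\nabla f|^{d+1}\mathbf 1_K$. Therefore
\[
\nn{\sup_n|D_n(\Pi'-\Pi)|}_q\le(C\delta^c+o(1))b .
\]

Next, $\Pi$ is a polynomial of bounded degree on each $Q$, and $\sup_Q|\nabla\Pi|$ is $O(b)$ in $L^q(\Omega)$. At points of $Q$ farther than $R/\min J$ from $\partial Q$, we have $|D_n\Pi-\nabla\Pi|\le C(m/n)\sup_Q|\nabla\Pi|$. The other points have total measure $o(1)$, and there the difference is bounded by $C\sup|\nabla\Pi|$ over the adjacent cubes. Thus $\nn{\max_{n\in J}|D_n\Pi-\nabla\Pi|}_q=o(b)$.

Finally, by \eqref{osc}, the supremum of $|X-\Pi'|$ on a cube of mesh $1/m'$ is $O(b/m')$ in $L^q(\Omega)$. For $N\le m'$, a ball of radius $R/N$ meets $O((m'/N)^d)$ such cubes. Hence
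\[
\nn{\max_{N\le n\le2N}|D_n(X-\Pi')|}_q\le Cb\,(N/m')^{1-d/q}.
\]
The sum over dyadic $N\le\max J$ is $o(b)$. This proves \eqref{two}.

The choice $\delta=1$ gives the moment bound. For small $\delta$, put $Z_J=\|\max_{n,n'\in J}|Y_n-Y_{n'}|\|_q$. By \eqref{two}, $\E Z_J\le C\delta^c+o(1)$. As $Z_J$ is a seminorm of a Gaussian vector, $(\E Z_J^r)^{1/r}\le C_r\E Z_J$ for every $r$ \cite[Corollary 3.2]{LT}. Taking $r=2/c$ and summing $r$-th powers over the $O(1/\delta)$ sets, we get $\E\max_JZ_J\le C\delta^{c/2}+o(1)$. Choose one index $n_J$ in each $J$. By \eqref{conc},
\[
\E\max_{n\in I_k}\Big|\int G_n\Big|\le\sum_J\E\Big|\int G_{n_J}\Big|+C\,\E\max_JZ_J\le C\delta^{c/2}+o(1).
\]
Letting $\delta\to0$ proves \eqref{goal}.\qed

\subsection{Proof of Lemma \ref{low}}\label{plow}

Put $\eta=\sqrt\varepsilon$ and $A_k=\{\eta\le t_kg_k\le2\eta\}$. Since $t_k\le s_{n_k,p}\to0$, we have $\PP(A_k)\ge\exp(-\varepsilon/t_k^2)$ for large $k$. By (KS), it suffices to find $\delta$ such that $\PP(B_k\mid A_k)\to1$.

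Write $Y=Y_{n_k}$. Given $g_k=x$, the field $Y$ has the unconditional law of $Y-g_kh_k+f$, where $f=xh_k$. On $A_k$ we have $\eta\le\|f\|_p\le2\eta$. We claim that, uniformly in such $f$ and with $c$ depending on $\eta$,
\begin{equation}\label{gap}
\E\int_K\Phi(Y+f)\ge\E\int_K\Phi(Y)+c .
\end{equation}
Let $U$ be a centered Gaussian vector with $\E|U|^2\le C$, and put $H(y)=\E\Phi(U+y)-\E\Phi(U)$. Put $E=\{|f|\ge\eta/2\}$, so that $\int_E|f|^p\ge\eta^p/2$.

If $\Phi=\Phi_p$, then $H$ is even and strictly convex, hence positive outside $0$. It is continuous in $y$ and in the covariance of $U$, and $H(y)/|y|^p\to1$ uniformly as $|y|\to\infty$. By compactness, $H(y)\ge c|y|^p$ for $|y|\ge\eta/2$. This gives \eqref{gap}.

If $\Phi=\Phi_0$ and $U$ has covariance $\Lambda$, then
\[
H(y)=\det(I+\Lambda)^{-1/2}\big(1-e^{-\langle(I+\Lambda)^{-1}y,y\rangle/2}\big).
\]
This is nonnegative, and at least $c$ for $|y|\ge\eta/2$. Also $\eta/2\le\|f\|_2\lambda(E)^{1/2}\le C\eta\lambda(E)^{1/2}$, so $\lambda(E)\ge c$. Again \eqref{gap} follows.

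Let $F(y)=(\int_K\Phi(y))^{1/p}$, which is $1$-Lipschitz on $L^p(K)$. By \eqref{conc}, $F(Y+f)-(\E F(Y+f)^p)^{1/p}\to0$ in probability, uniformly in $f$. Removing $g_kh_k$ changes $F$ by at most $|g_k|t_k$, which tends to $0$ in probability. Finally, $\E\int_K\Phi(Y)\to\int\Phi\,d\mu$ by \eqref{mean} and the uniform Gaussian moment bounds. With \eqref{gap}, this gives $\PP(B_k\mid A_k)\to1$ for $\delta=c/2$.\qed

\subsection{Proof of Theorem \ref{main}}\label{pmain}

(i) Condition \eqref{S} implies $\sigma_{k,p}\to0$, so $\Delta_n\to0$ by \eqref{comp}. By Lemma \ref{max}, $F_k=\max_{n\in I_k}W_p(\mu_n,\mu)$ has mean tending to $0$. It is $1$-Lipschitz for $\max_n\|\cdot\|_p$, so \eqref{conc} gives, for large $k$,
\[
\PP(F_k>\varepsilon)\le2\exp(-\varepsilon^2/8\sigma_{k,p}^2).
\]
This is summable. The Borel--Cantelli lemma and Lemma \ref{det}(i) give the almost sure convergence.

Conversely, summability implies convergence in probability, so $\Delta_n\to0$ by Theorem \ref{prob}. Discard the $k$ with $\sigma_{k,p}=0$, and choose $n_k\in I_k$ and $g_k$ attaining $\sigma_{k,p}$. By Lemma \ref{low}, for each $\varepsilon>0$ there is $\delta'>0$ such that $\PP(F_k>\delta')\ge\frac12\exp(-\varepsilon/\sigma_{k,p}^2)$ for large $k$. This gives \eqref{S}.

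(ii) On $I_k$ we have $\ell_n\sim\log k$, and $s_{n,p}^2\le C\Delta_n^{1/p}$ by \eqref{comp}. Hence $\sigma_{k,p}^2\log k\to0$, which implies \eqref{S}.

(iii) We use the Lorentz norm $\|y\|_*=\int_0^\infty\lambda(|y|>t)^{1/d}dt$ of $L^{d,1}(K)$. H\"older's inequality gives $\|y\|_*\le\|y\|_1^{1/d}\|y\|_\infty^{1-1/d}$. Thus
\[
\max_{n\in I_k}\sup_g\|\E[gY_n]\|_*^2\le C\max_{n\in I_k}\Delta_n^{1/d}=o(1/\log k).
\]
The functional $\tau_M(\mu_n)=\|(|Y_n|-M)_+\|_*$ is $1$-Lipschitz for this norm. By Chebyshev's inequality it is at most $\|Y_n\|_{2d}^2/M$. Lemma \ref{max} gives $\E\max_{n\in I_k}\tau_M(\mu_n)\le C/M$. By \eqref{conc} and the Borel--Cantelli lemma, almost surely $\limsup_n\tau_M(\mu_n)\le C/M$ for all integers $M\ge1$. Part (ii) and Lemma \ref{det}(ii) finish the proof.\qed

\subsection{Proof of Theorem \ref{stat}}\label{pstat}

\textbf{Weak variances.} We first show that, for large $n$,
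\begin{equation}\label{sw}
cw_n\le s_{n,1}^2\le s_{n,2}^2\le Cw_n .
\end{equation}
It is enough to consider the component of $Y_n$ along one edge $u$, on the cells $(\gamma+T)/n\subset K$ of one type. There are of the order of $n^d$ such $\gamma$, and they satisfy $|\gamma|\le2\sqrt d\,n$. Put $m=m_{n,u}$. We may allow complex $g$, at the cost of a constant factor. The covariances of $g$ with these components are then exactly the sequences
\[
h(\gamma)=\int e^{i\langle\gamma,\theta\rangle}\psi(\theta)\,m(d\theta),\qquad\|\psi\|_{L^2(m)}\le1 .
\]
The upper bound is a large sieve inequality. Take a Schwartz function $\chi\ge0$ that is at least $1$ on $B(0,2\sqrt d)$ and has Fourier transform supported in the unit ball. Poisson summation and $2ab\le a^2+b^2$ give
\[
n^{-d}\sum_{\gamma\in\Gamma}\chi(\gamma/n)|h(\gamma)|^2\le C\iint_{{\rm dist}(\theta,\theta')\le1/n}|\psi(\theta)\psi(\theta')|\,m(d\theta)m(d\theta')\le Cw_n .
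\]
For the lower bound, some edge $u$ and some ball $B$ of radius $1/(4\sqrt d\,n)$ satisfy $m(B)\ge cw_n$. The choice $\psi=m(B)^{-1/2}\mathbf 1_B$ gives $|h(\gamma)|\ge\frac12m(B)^{1/2}$ for $|\gamma|\le2\sqrt d\,n$. This proves \eqref{sw}, and with it the last assertion of the theorem.

Sufficiency now follows from Theorem \ref{main}. It remains to show that failure of \eqref{S} excludes almost sure convergence in $W_p$, and almost sure weak convergence if $p=1$. By Theorem \ref{prob} we may assume $\Delta_n\to0$, so that $\sigma_k:=\sigma_{k,p}\to0$. Fix $\varepsilon$ with $\sum_k\exp(-\varepsilon/\sigma_k^2)=\infty$. The sum still diverges over the set $\mathcal K$ of large $k$ such that $\sigma_k\ge k^{-1/2}$. For $k\in\mathcal K$ put $L_k=\lceil1/\sigma_k\rceil$. Both $L_k$ and $k-L_k$ tend to infinity.

\medskip
\noindent\textbf{Localization in frequency.} Use the spectral representation
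\[
X(z)-X(0)=\langle G,z\rangle+\int_{\xi\ne0}(e^{i\langle z,\xi\rangle}-1)\,Z(d\xi),
\]
where the Gaussian vector $G$ is independent of the spectral process $Z$, and $Z$ has control measure $F$. The usual truncation inequalities and \eqref{holder} give
\[
\E|G|^2+\int_{|\xi|<N}|\xi|^2F(d\xi)\le CN^2\sum_i\rho(0,e_i/N)^2\le Cb_N^2,
\]
\[
F(|\xi|\ge N)\le C\sup_{|u|\le1/N}\rho(0,u)^2\le Ca_N^2 .
\]
Let $N_j=\min\{n:b_n\ge2^j\}$. This sequence is nondecreasing and $b_{N_j}\sim2^j$. Let $\mathcal H_k$ be the real Gaussian space generated by $Z$ on the annulus $N_{k-L_k}\le|\xi|<N_{k+L_k}$.

Take $n\in I_k$. The linear term and the frequencies below the annulus contribute at most $Cb_{N_{k-L_k}}^2/b_n^2\le C4^{-L_k}$ to $\E|Y_n(z)|^2$. The frequencies above it contribute at most $Ca_N^2/a_n^2$, where $N=N_{k+L_k}$. Since $b_N/b_n\ge2^{L_k-1}$, \eqref{potter} shows successively that $N\ge n$, that $N/n\ge c2^{L_k}$, and that $a_N/a_n\le C2^{-\alpha L_k/4}$. So the component of $Y_n(z)$ orthogonal to $\mathcal H_k$ is $O(2^{-cL_k})=o(\sigma_k)$ in $L^2(\Omega)$, uniformly in $z$.

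Choose $n_k\in I_k$ and $g$ attaining $\sigma_k$. Project $g$ onto $\mathcal H_k$ and normalize. This gives a standard normal $g_k\in\mathcal H_k$ such that $h_k=\E[g_kY_{n_k}]$ satisfies $\|h_k\|_p\ge\sigma_k/2$. If $p=1$, then \eqref{sw} also gives $\|h_k\|_2\le C\|h_k\|_1$.

\medskip
\noindent\textbf{Independent scales.} List $\mathcal K$ in order of nonincreasing $\sigma_k$. Retain $k$ if $[k-L_k,k+L_k]$ is disjoint from the intervals retained before. The retained annuli are disjoint, so the corresponding $g_k$ are independent.

For every $l\in\mathcal K$ there is a retained $k$ with $\sigma_l\le\sigma_k$ and $|k-l|\le2L_l\le4/\sigma_l$. For this $k$,
\[
\exp(-\varepsilon/\sigma_l^2)\le\exp(-\varepsilon/2\sigma_k^2)\exp(-\varepsilon(k-l)^2/32).
\]
Summing over $l$ shows that $\sum\exp(-\varepsilon/2\sigma_k^2)$ diverges over the retained $k$. Lemma \ref{low} applies to these indices, with $\varepsilon/8$ in place of $\varepsilon$. With $\Phi_p$ it shows that almost surely $W_p(\mu_n,\mu)\not\to0$. When $p=1$, with $\Phi_0$ it shows that almost surely $\mu_n\not\Rightarrow\mu$.\qed

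\end{document}
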